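\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\pc}{p^{\mathtt{c}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Elementary asymptotics for scaled estimators]{Elementary asymptotics for the scaled Aalen--Johansen estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The scaled Aalen--Johansen estimator of Bathke and Furrer serves to estimate expected cash flows with policyholder options from right-censored, non-Markov data. We give a short and self-contained proof of its strong uniform consistency and asymptotic normality under the original moment conditions. Both results come from one exact formula for the estimation error, and Doob's inequality for a random walk supplies tightness. Bracketing entropy, almost sure representations, and Hadamard differentiability are not needed. Normality was originally asserted for every value of a perturbation parameter, but it can fail on a countable set of values. We determine this set exactly and find the limit there as well.
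\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Multi-state jump processes are the standard description of an insured life, and the Nelson--Aalen and Aalen--Johansen estimators~\cite{Aalen1978,AalenJohansen1978} are the standard non-parametric means of fitting them to right-censored data. Although designed for Markov processes, the latter estimator recovers occupation probabilities without the Markov property, provided that censoring is independent of the process~\cite{DattaSatten2001,Glidden2002}.

Policyholder options complicate matters, because exercising an option multiplies all later payments by a path-dependent factor~\cite{ChristiansenFurrer2022}. Bathke and Furrer~\cite{BathkeFurrer2024} insert this factor as a weight in both estimators and bound the denominators from below by a parameter $\eps>0$. Their main result, Theorems~5.2 and~5.4 in~\cite{BathkeFurrer2024}, says that the resulting scaled estimators are strongly uniformly consistent when the transition counts have first moments, and asymptotically normal when they have second moments.

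The proof in~\cite{BathkeFurrer2024} has three layers. The exposures are first decomposed into monotone inflow, outflow, and censoring terms, which are handled by entropy bounds for monotone functions and the bracketing central limit theorem~\cite{VaartWellner1996}. Convergence is then passed to the Nelson--Aalen estimator by the arguments of~\cite{BladtFurrer2023}, which involve an almost sure representation. The last layer is the Hadamard differentiability of the product integral~\cite{GillJohansen1990} together with the functional delta method. Recent work on a related payment estimator also proceeds by bracketing and Hadamard differentiability~\cite{BladtChristiansen2026}. Another route to estimators of this kind rests on convergence rates and differential calculus in $p$-variation~\cite{Overgaard2019}. For the unscaled estimator with continuously distributed censoring, a linearization at a fixed time is derived from a finite-sample weighting identity in~\cite{Mao2026}.

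Here we prove the result of Bathke and Furrer without this machinery. We write the joint error of the two estimators exactly as a Lipschitz function of the error of a single sample mean. Consistency of the estimators is then immediate from that of the mean. Weak convergence reduces to approximating the normalized error of the mean by step functions, which takes one application of Doob's inequality. The same approximation gives tightness and removes the remainder terms of both estimators at once.

The individual devices have precedents. The error formula combines the Duhamel equation~\cite{GillJohansen1990} with the usual splitting of the Nelson--Aalen error, and the use of integration by parts and step functions in this context is classical~\cite{BreslowCrowley1974,Gill1989}. Ahmed, Foo, and Leder~\cite[Lemma~14]{AhmedFooLeder2026} obtain a moment bound for sums of monotone processes by symmetrizing, writing each path as an average of one-jump paths, and applying Doob's inequality; see~\cite{PisierXu1987} for related estimates on random series. We apply that argument on each cell of a grid, chosen as in~\cite[Example~2.11.16]{VaartWellner1996}. Our contribution is to show that these devices alone give the whole theorem in a few steps.

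One correction is unavoidable. Theorem~5.4 in~\cite{BathkeFurrer2024} claims a Gaussian limit for every $\eps>0$, and a two-state example shows this to be false. We prove weak convergence for every $\eps>0$ and give a necessary and sufficient condition for the limit to be centered Gaussian. The condition holds for all but countably many $\eps$. The original claim is thus proved in every case in which it is true. The side result of~\cite{BathkeFurrer2024} on a different, two-dimensional estimator is not considered.

Section~\ref{sec:pre} fixes the model and two facts about Stieltjes integrals, and Section~\ref{sec:scaled} defines the estimators. The limit theorems are stated, discussed, and proved in Section~\ref{sec:num}. Section~\ref{sec:extension} treats more general scaling.

\section{Preliminaries}\label{sec:pre}

We work on a fixed interval $[0,\theta]$. Let $Z$ be a c\`adl\`ag jump process on a finite set $\J$, the disjoint union of $\J_0$ and $\J_1$. The process starts at $z_0\in\J_0$ and never leaves $\J_1$ after its entrance time $\tau$, at which the option is exercised. For $j\neq k$, let $N_{jk}(t)$ count the jumps from $j$ to $k$ in $(0,t]$. Our standing moment assumption is $\E[N_{jk}(\theta)]<\infty$. The scaling process is
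\begin{align*}
H(t)=\rho(\tau,Z_{\tau-},Z_\tau)^{\ind{\tau\leq t}},
\end{align*}
where the possibly random factors $\rho(\cdot,j,k)$ take values in $[0,b]$ on $[0,\theta]$, for a constant $b\geq1$. Observation stops at a random time $R>0$.

Let $D$ denote the c\`adl\`ag functions on $[0,\theta]$ whose values are scalars, row vectors, matrices, or pairs of these, as the context dictates. We write $|\cdot|$ for the sum of the absolute values of the entries, $|\dd x|$ for the sum of the total variation measures of the entries of $x$, and
\begin{align*}
\|x\|=\sup_{0\leq t\leq\theta}|x(t)|,\qquad \|x\|_v=|x(0)|+|\dd x|\big((0,\theta]\big).
\end{align*}
The space $D$ carries the norm $\|\cdot\|$, and weak convergence refers to this norm, in the sense of~\cite[Chapter~18]{Vaart1998}. Integrals from $0$ to $t$ extend over $(0,t]$.

The first fact concerns $(h\bullet x)(t)=\int_0^t h(s-)\,x(\dd s)$. If $\|h\|_v<\infty$, integration by parts turns this integral into $h(t)x(t)-h(0)x(0)-\int_0^t h(\dd s)\,x(s)$, which we take as its definition for arbitrary $x\in D$. The two expressions give
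\begin{align}\label{eq:parts}
\|h\bullet x\|_v\leq\|h\|\,\|x\|_v,\qquad \|h\bullet x\|\leq2\|h\|_v\,\|x\|.
\end{align}

The second fact is that, for a matrix function $A\in D$ with $\|A\|_v<\infty$ and a row vector function $f\in D$, the equation $q=f+q\bullet A$ has exactly one solution in $D$, namely
\begin{align}\label{eq:peano}
S_Af=f+f\bullet A+(f\bullet A)\bullet A+\cdots,\qquad \|S_Af\|\leq\exp(\|A\|_v)\,\|f\|.
\end{align}
Indeed, the $m$th power of the operator $f\mapsto f\bullet A$ is an integral over $s_1<\cdots<s_m$ and so has norm at most $\|A\|_v^m/m!$. If $f$ is the constant unit vector $e_{z_0}$, then~\eqref{eq:peano} is the Peano series for row $z_0$ of the product integral of $A$.

\section{Scaled estimators}\label{sec:scaled}

The contribution of one insured is the process $Y=(I,M)$ with entries
\begin{align*}
I_j(t)&=H(t)\ind{Z_t=j}\ind{t<R},\\
M_{jk}(t)&=\int_0^t H(s)\ind{s\leq R}\,N_{jk}(\dd s),\qquad j\neq k,\\
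M_{jj}(t)&=-\sum_{k\neq j}\int_0^t H(s-)\ind{s\leq R}\,N_{jk}(\dd s).
\end{align*}
This process moves only at $R$ and at the jumps of $Z$, each time by at most $4b$. Hence
\begin{align}\label{eq:V}
V:=\|Y\|_v\leq1+4b\Big(1+\sum_{j\neq k}N_{jk}(\theta)\Big).
\end{align}
In particular $\E[V]<\infty$, and $\E[Y]$ belongs to $D$ with $\|\E[Y]\|_v\leq\E[V]$.

Put $\pc_j=\E[I_j]$ and $\pc_{jk}=\E[M_{jk}]$. Let $Y^1,Y^2,\ldots$ be independent copies of $Y$, and let $\hat Y=(\hat I,\hat M)$ be the mean of the first $n$. The scaled Nelson--Aalen and Aalen--Johansen estimators and their targets are, for $\eps>0$ and all $j,k\in\J$,
\begin{align*}
\hat\Lambda_{jk}&=\frac{1}{\hat I_j\vee\eps}\bullet\hat M_{jk}, & \hat p&=S_{\hat\Lambda}e_{z_0},\\
\Lambda_{jk}&=\frac{1}{\pc_j\vee\eps}\bullet\pc_{jk}, & p&=S_\Lambda e_{z_0}.
\end{align*}

\subsubsection*{Notational matters}

The targets $\Lambda$ and $p$ are called $\Lambda^{\rho,\eps}$ and $p^{\rho,\eps}$ in~\cite{BathkeFurrer2024}, and our hats replace the blackboard bold used there. The diagonals also agree. At a jump from a state in $\J_0$ we have $H(s-)=1$, and at a jump from a state in $\J_1$ we have $H(s-)=H(s)$. The single formula for $M_{jj}$ therefore yields the unscaled diagonal on $\J_0$ and the scaled diagonal on $\J_1$, as prescribed in~\cite{BathkeFurrer2024}.

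\section{Non-parametric estimation}\label{sec:num}

\subsection{Estimation error}

Subtracting the targets from the estimators, and using $\hat p=e_{z_0}+\hat p\bullet\hat\Lambda$ and $p=e_{z_0}+p\bullet\Lambda$, we find
\begin{align}\label{eq:difference}
\begin{split}
\hat\Lambda_{jk}-\Lambda_{jk}&=\frac{1}{\hat I_j\vee\eps}\bullet\Big(\hat M_{jk}-\pc_{jk}-\big((\hat I_j\vee\eps)-(\pc_j\vee\eps)\big)\bullet\Lambda_{jk}\Big),\\
\hat p-p&=\hat p\bullet(\hat\Lambda-\Lambda)+(\hat p-p)\bullet\Lambda.
\end{split}
\end{align}
To express this through $X_n=\sqrt n(\hat Y-\E[Y])$, let
\begin{align*}
\phi_n(a,u)&=\sqrt n\,\big(\max\{a+u/\sqrt n,\eps\}-\max\{a,\eps\}\big),\\
\phi(a,u)&=u\ind{a>\eps}+u^+\ind{a=\eps}.
\end{align*}
These functions are $1$-Lipschitz in $u$ and vanish at $u=0$, and $\phi_n\to\phi$ pointwise. For $x=((x_j),(x_{jk}))\in D$, define $F_n(x)=(q,w)$ by
\begin{align}\label{eq:F}
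\begin{split}
w_{jk}&=\frac{1}{\hat I_j\vee\eps}\bullet\Big(x_{jk}-\int_0^{\,\cdot}\phi_n\big(\pc_j(s-),x_j(s-)\big)\,\Lambda_{jk}(\dd s)\Big),\\
q&=S_\Lambda(\hat p\bullet w).
\end{split}
\end{align}
The map $F_n$ is random through the coefficients $\hat I$ and $\hat p$, which do not vary with $x$. Now~\eqref{eq:difference} says precisely that
\begin{align}\label{eq:key}
\sqrt n\,(\hat p-p,\hat\Lambda-\Lambda)=F_n(X_n).
\end{align}
We let $F$ be the deterministic map obtained from~\eqref{eq:F} on replacing $\hat I_j$, $\hat p$, and $\phi_n$ by $\pc_j$, $p$, and $\phi$.

\subsection{Strong uniform consistency}

The first result is Theorem~5.2 in~\cite{BathkeFurrer2024}. All proofs are collected in Subsection~\ref{sec:proofs}.

\begin{theorem}\label{thm:consistency}
For every $\eps>0$, both $\|\hat\Lambda-\Lambda\|$ and $\|\hat p-p\|$ tend to zero almost surely as $n\to\infty$.
\end{theorem}

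\subsection{Asymptotic normality}

A \emph{grid} $\pi$ consists of points $0=t_0<\cdots<t_m=\theta$, and its \emph{cells} are the open intervals $C_i=(t_{i-1},t_i)$. For $x\in D$, let $\pi x$ be the right-continuous step function that agrees with $x$ on the grid and is constant on each cell. Then $\|x\|_\pi=\|x-\pi x\|$ is a seminorm.

\begin{lemma}\label{lemma:grid}
Assume $\E[V^2]<\infty$. For every $\delta>0$ there is a grid $\pi$ with
\begin{align}\label{eq:grid}
\limsup_{n\to\infty}\E\|X_n\|_\pi\leq\delta.
\end{align}
Moreover, $X_n$ converges weakly in $D$ to a tight centered Gaussian process $X$ with the same covariances as $Y$.
\end{lemma}

The function $\phi(a,\cdot)$ is linear unless $a=\eps$. To record when this exception matters, let
\begin{align*}
\T_j=\big\{s\in(0,\theta]:\pc_j(s-)=\eps,\ \Var I_j(s-)>0\big\},
\end{align*}
and call $\eps$ \emph{regular} if, for all $j$ and all $k\neq j$,
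\begin{align}\label{eq:regular}
\int_{\T_j}\pc_{jk}(\dd s)=0\qquad\text{and}\qquad\int_{\T_j}|p_j(s-)|\,\pc_{jj}(\dd s)=0.
\end{align}
If $\eps$ is not regular, it is an atom of the image of some $|\dd\pc_{jk}|$, $j,k\in\J$, under $s\mapsto\pc_j(s-)$. These finite measures do not depend on $\eps$, so all but countably many $\eps$ are regular. The next result is the corrected form of Theorem~5.4 in~\cite{BathkeFurrer2024}.

\begin{theorem}\label{thm:normality}
Assume $\E[N_{jk}(\theta)^2]<\infty$ for all $j\neq k$. For every $\eps>0$, the process $\sqrt n(\hat p-p,\hat\Lambda-\Lambda)$ converges weakly to the tight process $F(X)$. The resulting limit of
\begin{align}\label{eq:vector}
\Big(\sqrt n\,(\hat p_j-p_j)_j,\ \sqrt n\,(\hat\Lambda_{jk}-\Lambda_{jk})_{j\neq k}\Big)
\end{align}
is a centered Gaussian process if and only if $\eps$ is regular.
\end{theorem}

\subsection{Discussion and remarks}

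Irregular values do occur under the assumptions of~\cite{BathkeFurrer2024}. Take $\J_0=\{0\}$, $\J_1=\{1\}$, $\rho\equiv1$, $\tau\equiv\theta=2$, and $\eps=1/2$, and let $R$ equal $1$ or $3$ with equal probability. If $\hat r$ is the fraction of the sample with $R=3$, then $\hat I_0(2-)=\hat M_{01}(2)=\hat r$ and $\Lambda_{01}(2)=1$. Consequently,
\begin{align*}
\sqrt n\,\big(\hat\Lambda_{01}(2)-\Lambda_{01}(2)\big)=\sqrt n\,\Big(\frac{\hat r}{\hat r\vee\frac12}-1\Big)=\min\big\{0,\sqrt n\,(2\hat r-1)\big\},
\end{align*}
which converges in distribution to $\min\{0,\xi\}$ with $\xi$ standard normal. Such limits are familiar for functionals with a kink~\cite{Duembgen1993}. The limit displayed in the proof of Theorem~5.4 in~\cite{BathkeFurrer2024} corresponds to omitting the term $u^+\ind{a=\eps}$ from $\phi$, and it agrees with ours for regular $\eps$.

In~\cite{BathkeFurrer2024}, the time $R$ is independent of $Z$ and $\Prob(R>\theta)>0$. These assumptions link the targets to the expected cash flow, but the limit theorems do not require them.

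Apart from basic measure theory, the proofs use the law of large numbers, the multivariate central limit theorem, and Doob's inequality $\E[\max_{i\leq n}W_i^4]\leq(4/3)^4\,\E[W_n^4]$ for a martingale $W$. From the general theory of weak convergence we use the portmanteau, Slutsky, and continuous mapping theorems, and the standard criterion~\cite[Theorem~18.14]{Vaart1998}. It states that processes with bounded paths converge weakly to a tight limit if and only if two conditions hold. First, their finite-dimensional distributions converge. Second, for all $\alpha,\beta>0$, the index set has a finite partition such that the outer probability of an oscillation of at least $\alpha$ within some part has limit superior at most $\beta$.

\subsection{Proofs}\label{sec:proofs}

For any finite measure $\mu$ on $(0,\theta]$ and any $\gamma>0$, some grid has $\mu(C_i)\leq\gamma$ for all $i$. It suffices to use $0$, $\theta$, and the points at which $t\mapsto\mu((0,t])$ first reaches or exceeds $\gamma,2\gamma,\ldots$; atoms do no harm because the cells are open.

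\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
Choose a grid with $\E[|\dd Y|(C_i)]\leq\gamma$ for all $i$. Then
\begin{align*}
\|\hat Y-\E[Y]\|\leq\max_i\big|\hat Y(t_i)-\E[Y(t_i)]\big|+\max_i\frac1n\sum_{\ell=1}^n|\dd Y^\ell|(C_i)+\gamma.
\end{align*}
By the law of large numbers, the limit superior is almost surely at most $2\gamma$. As $\gamma$ is arbitrary, $\|\hat Y-\E[Y]\|\to0$ almost surely.

The same law shows that $K=\sup_n\frac1n\sum_{\ell=1}^n\|Y^\ell\|_v$ is almost surely finite. Since $a\mapsto1/(a\vee\eps)$ is $\eps^{-2}$-Lipschitz, \eqref{eq:parts} and~\eqref{eq:peano} give
\begin{align*}
\Big\|\frac{1}{\hat I_j\vee\eps}\Big\|_v\leq\frac1\eps+\frac{K}{\eps^2},\qquad
\|\hat\Lambda\|_v\leq\frac K\eps,\qquad
\|\hat p\|_v\leq1+\frac K\eps\exp\Big(\frac K\eps\Big).
\end{align*}
The targets obey the same bounds with $\E[V]$ in place of $K$. By~\eqref{eq:parts}, \eqref{eq:peano}, and the Lipschitz property of $\phi_n$ and $\phi$, each operation in~\eqref{eq:F} is therefore Lipschitz on $D$, uniformly in $n$. Thus, for an almost surely finite random variable $L$,
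\begin{align}\label{eq:lipschitz}
F,F_1,F_2,\ldots\text{ are all $L$-Lipschitz on }D.
\end{align}
Since $F_n(0)=0$, identity~\eqref{eq:key} yields $\|(\hat p-p,\hat\Lambda-\Lambda)\|\leq L\|\hat Y-\E[Y]\|\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:grid}]
Let $\sigma_1,\sigma_2,\ldots$ be independent fair signs, independent of everything else. We first show that deterministic signed measures $\nu_1,\ldots,\nu_n$ on $(0,\theta]$ with total variations $v_1,\ldots,v_n$ satisfy
\begin{align}\label{eq:doob}
\E\bigg[\sup_t\Big|\sum_\ell\sigma_\ell\,\nu_\ell\big((0,t]\big)\Big|^4\bigg]\leq10\Big(\sum_\ell v_\ell^2\Big)^2.
\end{align}
Discard the terms with $v_\ell=0$. Write $\dd\nu_\ell=\chi_\ell\,\dd|\nu_\ell|$ with $|\chi_\ell|=1$, and draw independent times $T_\ell$ with laws $|\nu_\ell|/v_\ell$. The sum inside the supremum is the conditional expectation, given the signs, of
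\begin{align*}
\sum_\ell\sigma_\ell\,v_\ell\,\chi_\ell(T_\ell)\ind{T_\ell\leq t}.
\end{align*}
By Jensen's inequality, it suffices to prove the bound for this process. Condition on the times and list them in increasing order. The values of the process are then partial sums of a random walk with independent symmetric steps $\pm v_\ell$. The endpoint of the walk has fourth moment at most $3(\sum_\ell v_\ell^2)^2$, and $3(4/3)^4<10$, so Doob's inequality proves~\eqref{eq:doob}.

The measure $\mu=\E[V|\dd Y|]$ has mass at most $\E[V^2]$. Choose a grid with $\mu(C_i)\leq\gamma$ for all $i$. By the law of large numbers,
\begin{align*}
a_{n,i}:=\frac1n\sum_{\ell=1}^n|\dd Y^\ell|(C_i)^2\ \longrightarrow\ a_i:=\E\big[|\dd Y|(C_i)^2\big]\leq\mu(C_i)\qquad\text{in }L^1.
\end{align*}
Let $y$ be one of the $d$ real entries of $Y$, and put $G_n=n^{-1/2}\sum_{\ell=1}^n\sigma_\ell y^\ell$. Given the sample, apply~\eqref{eq:doob} to the restrictions of $n^{-1/2}\dd y^\ell$ to $C_i$, and sum over $i$. This gives $\E[\|G_n\|_\pi^4\mid Y^1,\ldots,Y^n]\leq10\sum_ia_{n,i}^2$, whence
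\begin{align*}
\E\|G_n\|_\pi^2\leq\E\bigg[\Big(10\sum_ia_{n,i}^2\Big)^{1/2}\bigg]\ \longrightarrow\ \Big(10\sum_ia_i^2\Big)^{1/2}\leq\big(10\gamma\,\E[V^2]\big)^{1/2}.
\end{align*}
To remove the signs, let $(\tilde y^\ell)$ be an independent copy of $(y^\ell)$. Jensen's inequality and the symmetry of $y^\ell-\tilde y^\ell$ give the usual bound
\begin{align*}
\E\Big\|\sum_\ell(y^\ell-\E[y])\Big\|_\pi\leq\E\Big\|\sum_\ell\sigma_\ell(y^\ell-\tilde y^\ell)\Big\|_\pi\leq2\sqrt n\,\E\|G_n\|_\pi.
\end{align*}
Summing over the entries, we get $\limsup_n\E\|X_n\|_\pi\leq2d(10\gamma\,\E[V^2])^{1/4}$. For small $\gamma$, this is~\eqref{eq:grid}.

The finite-dimensional distributions of $X_n$ converge by the central limit theorem. On each of the sets $[t_{i-1},t_i)$ and $\{\theta\}$, the oscillation of $X_n$ is at most $2\|X_n\|_\pi$. So~\eqref{eq:grid} and Markov's inequality verify the criterion for weak convergence. The limit lies in $D$, because $D$ is closed under uniform convergence.
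\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normality}]
By~\eqref{eq:V}, Lemma~\ref{lemma:grid} applies.

\emph{Convergence.} Fix an outcome for which $L<\infty$, $\|\hat Y-\E[Y]\|\to0$, and $\|\hat p-p\|\to0$; almost every outcome qualifies. Let $x\in D$ be a step function, and write $F_n(x)=(q^n,w^n)$ and $F(x)=(q,w)$. In~\eqref{eq:F}, the function $w^n_{jk}$ is formed by integrating against the fixed finite measures $\dd x_{jk}$ and $\dd\Lambda_{jk}$, and the integrands converge pointwise and boundedly. Hence $\|w^n-w\|_v\to0$, and by~\eqref{eq:parts}
\begin{align*}
\|\hat p\bullet w^n-p\bullet w\|\leq\|\hat p\|\,\|w^n-w\|_v+\|\hat p-p\|\,\|w\|_v\to0.
\end{align*}
As $S_\Lambda$ is bounded, $F_n(x)\to F(x)$.

Let $\pi$ satisfy~\eqref{eq:grid}. By~\eqref{eq:lipschitz}, the convergence just shown is uniform on bounded subsets of the finite-dimensional space $\pi D$. Since $\pi X_n$ is bounded in probability, the last term in
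\begin{align*}
\|F_n(X_n)-F(X_n)\|\leq2L\|X_n\|_\pi+\|F_n(\pi X_n)-F(\pi X_n)\|
\end{align*}
tends to zero in probability. For all $\alpha,\lambda>0$, Markov's inequality thus gives
\begin{align*}
\limsup_{n\to\infty}\Prob\big(\|F_n(X_n)-F(X_n)\|>2\alpha\big)\leq\Prob(L>\lambda)+2\lambda\delta/\alpha.
\end{align*}
Let $\delta\to0$ and then $\lambda\to\infty$. In view of~\eqref{eq:key}, we obtain
\begin{align*}
\sqrt n\,(\hat p-p,\hat\Lambda-\Lambda)=F(X_n)+o_{\Prob}(1).
\end{align*}
Since $F$ is continuous, the right-hand side converges weakly to $F(X)$, which is tight.

\emph{The law of the limit.} Define $F^0$ like $F$, but without the term $u^+\ind{a=\eps}$ in $\phi$. This map is bounded and linear. Each $F^0(\pi X)$ is a linear function of the vector $(X(t_i))_i$ and hence centered Gaussian. By~\eqref{eq:grid} and the portmanteau theorem, $\E\|X\|_\pi\leq\delta$. So $F^0(X)$ is a limit in probability of such processes, and it is centered Gaussian too. Writing $X=((X_j),(X_{jk}))$, we have
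\begin{align*}
F(X)&=F^0(X)-\big(S_\Lambda(p\bullet U),U\big),\\
U_{jk}(t)&=\frac{1}{\eps^2}\int_0^t\ind{\pc_j(s-)=\eps}X_j(s-)^+\,\pc_{jk}(\dd s).
\end{align*}
The variable $X_j(s-)$ is centered normal with variance $\Var I_j(s-)\leq b^2$. The integrand is therefore non-negative, and its mean is bounded and is positive exactly for $s\in\T_j$. Note also that every $\pc_{jk}$, including $\pc_{jj}$, is monotone.

If $\eps$ is regular, Tonelli's theorem shows that almost surely $U_{jk}=0$ for $j\neq k$ and $p_j\bullet U_{jj}=0$ for all $j$. Then $p\bullet U=0$, so the limit of~\eqref{eq:vector} consists of entries of $F^0(X)$ and is centered Gaussian.

Conversely, suppose that the limit of~\eqref{eq:vector} is centered. Then $\E[U_{jk}]=0$ for $j\neq k$, which is the first condition in~\eqref{eq:regular}. By Fubini's theorem, also $S_\Lambda(p\bullet\E[U])=0$. As $S_\Lambda$ is injective, $p_j\bullet\E[U_{jj}]$ vanishes identically for each $j$, which is the second condition.
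\end{proof}

\section{Extension}\label{sec:extension}

Section~7 of~\cite{BathkeFurrer2024} outlines a version of the estimators for more general scaling, such as discounting. The proof above covers it under a moment condition on the variation of the scaling process. Let $H$ be any c\`adl\`ag process of finite variation with $H(0)=1$ and $|H|\leq b$ on $[0,\theta]$. Keep the definitions of Section~\ref{sec:scaled}, except that now
\begin{align*}
M_{jj}(t)=\int_0^t\ind{Z_{s-}=j}\ind{s\leq R}\,H(\dd s)-\sum_{k\neq j}M_{jk}(t).
\end{align*}
Then $V$ is at most a constant multiple of $\|H\|_v+\sum_{j\neq k}N_{jk}(\theta)$.

Up to and including the decomposition of $F(X)$, the proofs use only that $Y$ is c\`adl\`ag with $\E[V]<\infty$ or $\E[V^2]<\infty$, respectively. Theorem~\ref{thm:consistency} therefore remains true if $\E\|H\|_v<\infty$, and the weak convergence in Theorem~\ref{thm:normality} remains true if $\E\|H\|_v^2<\infty$. The limit is centered Gaussian whenever $\{s:\pc_j(s-)=\eps\}$ is a null set of $|\dd\pc_{jk}|$ for all $j$ and $k$, since then $U=0$. This again excludes at most countably many $\eps$.

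\end{document}
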